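\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Bounded polynomials with superlinear $L_1$ influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The total $L_1$ influence of a function on the Boolean cube is the mean $\ell_1$-norm of its discrete gradient. For functions of degree $d$ with values in $[-1,1]$ it is at most $d^2$. Ba\v{c}kurs and Bavarian, and later Filmus, Hatami, Keller and Lifshitz, conjectured that it grows only linearly in $d$. We disprove this conjecture by constructing such functions with total $L_1$ influence at least $c\,d^{5/4}/(\log d)^{3/2}$. The examples are built from decoupled multilinear forms by averaging over a random choice of disjoint blocks of variables. We also show that the failure is confined to the endpoint: the conjectured estimate holds in the weak-type sense, and so the total $L_p$ influence is $O_p(d)$ for every $p>1$.
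\end{abstract}

\section*{Introduction}

Markov type inequalities control the gradient of a polynomial by its degree and its supremum norm. On an interval the loss is quadratic in the degree at the endpoints, and only linear well inside. Every point of $\{-1,1\}^n$ is an extreme point of $[-1,1]^n$, and the quadratic loss can occur at some of them. This paper is about what happens at a random one.

Given $f:\{-1,1\}^n\to[-1,1]$ of degree at most $d$, consider its total $L_p$ influence
\[
\Inf^{(p)} f=\sum_{i=1}^n \E|\partial_i f(\varepsilon)|^p ,
\]
where $\varepsilon$ is a vector of independent Rademacher variables (see Section~\ref{secprel} for the notation). Parseval's identity gives $\Inf^{(2)}f\le d$, with equality for a monomial of degree $d$. If $f$ only takes the values $\pm1$, then the exponent $p$ plays no role. For general bounded functions, however, the case $p=1$ is much more delicate.

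The question of whether $\Inf^{(1)}f$ is bounded by a power of $d$ arose in the work of Aaronson and Ambainis on quantum query complexity \cite{AA}. (It is different from their conjecture on the existence of an influential variable, for which see \cite{Tu}.) Ba\v{c}kurs and Bavarian \cite{BB} proved the bound $O(d^3)$ and proposed $O(d)$ as the right order. Filmus, Hatami, Keller and Lifshitz \cite{FHKL} improved the bound to $d^2$ and conjectured that $\Inf^{(1)}f\le d$. They also obtained $O(d\log d)$ for homogeneous functions, and linear bounds for monotone functions and for symmetric functions of sufficiently many variables. For $1<p<2$ they showed that $\Inf^{(p)}f\le d^{3-p}$, and Eskenazis and Ivanisvili \cite{EI} lowered this exponent to $2-\frac1\pi\arcsin(2\sqrt{p-1}/p)$ when $1<p<4/3$. As far as we know these are the best general estimates, and no example with $\Inf^{(1)}f>d$ was known.

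In Theorem~\ref{main} we show that the conjecture is false, and that it fails by a power of the degree: there are functions as above with
\[
\Inf^{(1)} f\ge c\,\frac{d^{5/4}}{(\log d)^{3/2}} .
\]

Our construction resembles the decoupling in partitions of Carando, Marceca and Sevilla-Peris \cite{CMS}, which was inspired by an identity of Rzeszut and Wojciechowski \cite{RW}. In \cite{CMS} a homogeneous tetrahedral polynomial is written as an average, over a random choice of disjoint blocks of variables, of multilinear forms that take exactly one variable from each block. Each form can then be handled one block at a time, and the price is a constant exponential in the degree. (A one-block version of this averaging already appears in the upper bound of \cite{BB}.) A similar structure appears here, in the opposite direction. We start from decoupled forms $t_1,\dots,t_L$ on the blocks met along a random path of a tree, and we average a bounded function of their sum. The decoupled structure makes $t_l$ a linear functional of an elementary tensor. Because of this, a product of several of these forms is extremely close to a polynomial of much smaller degree. If there are enough factors, this remains true after multiplying by an \emph{arbitrary} function of the blocks that they share. This is Proposition~\ref{products}, which is the heart of the proof.

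Two ideas come from elsewhere. We approximate the projection onto an elementary tensor using small-error polynomials for the AND function \cite{KLS,BCWZ}, a device known from the study of ground states (see Anshu, Arad and Gosset \cite[Section~3.1]{AAG}). Also, Lemma~\ref{absorb} reflects the principle that a low degree polynomial can check information stored elsewhere in its input more cheaply than it can compute it. This principle is familiar from the cheat sheets of Aaronson, Ben-David and Kothari \cite{ABK}.

Section~\ref{secweak} deals with the part of the conjecture that survives. In Theorem~\ref{weak} we prove its weak-type version. It follows that $\Inf^{(p)}f\le 48\,p\,d/(p-1)$ for every $p>1$, which is the optimal order in $d$, and that $\Inf^{(1)}f\le 48\,d\log(en/d)$. Altogether, for $1\le p<\infty$ a dimension-free bound linear in the degree holds if and only if $p>1$. We do not determine the exact exponent at $p=1$, which lies between $5/4$ and $2$.

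\section{Preliminaries}\label{secprel}

We write $[n]=\{1,\dots,n\}$ and $Q_n=\{-1,1\}^n$, and $\varepsilon$ stands for a uniformly distributed point of $Q_n$. Logarithms are natural, $\ii$ is the imaginary unit, and $c,C$ are positive absolute constants. By $a\simeq b$ we mean $ca\le b\le Ca$.

Every function $f$ from $Q_n$ to a finite dimensional vector space has a unique Walsh expansion
\[
f(x)=\sum_{A\subseteq[n]}\widehat f(A)\,x_A,\qquad x_A=\prod_{i\in A}x_i .
\]
Its \textbf{degree} is the largest $|A|$ with $\widehat f(A)\ne0$. Composing with a linear map does not increase the degree, and $\deg b(f,g)\le\deg f+\deg g$ for every bilinear map $b$. In particular, this applies to tensor products and to products of matrices.

For scalar $f$ the \textbf{discrete derivatives} are
\[
\partial_i f(x)=\frac{f(x)-f(x^{(i)})}{2}=\sum_{A\ni i}\widehat f(A)\,x_A,
\]
where $x^{(i)}$ is obtained from $x$ by changing the sign of $x_i$. From the last expression we read off
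\begin{equation}\label{coef}
\E|\partial_i f(\varepsilon)|\ge|\widehat f(A)|\quad\text{whenever } i\in A,
\end{equation}
as well as
\begin{equation}\label{parseval}
\Inf^{(2)}f=\sum_A |A|\,|\widehat f(A)|^2\le \deg f\,\|f\|_\infty^2 .
\end{equation}

For $f:Q_n\to\C$ and $d\ge0$ we put
\[
\dist_d(f)=\min\{\|f-P\|_\infty:\ P:Q_n\to\C,\ \deg P\le d\}.
\]
This is a seminorm on a finite dimensional space, so it satisfies the triangle inequality for sums, integrals and expectations. Clearly $\dist_d(\im f)\le\dist_d(f)$, and for real $f$ the minimum is attained at a real $P$.

We identify $(\C^N)^{\otimes k}$ with $\C^{[N]^k}$ and give it the Euclidean norm and the \emph{bilinear} pairing $\langle X,Y\rangle=\sum_a X_aY_a$. For $k=0$ this space is $\C$, and the empty tensor product is $1$. Matrices carry the operator norm. The \textbf{decoupled form} with coefficients $V\in(\C^N)^{\otimes k}$ is
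\[
\langle V,u_1\otimes\dots\otimes u_k\rangle=\sum_{a_1=1}^N\dots\sum_{a_k=1}^N V_{a_1,\dots,a_k}\,u_1(a_1)\cdots u_k(a_k).
\]
If some of the $u_j$ are fixed unit vectors, this is a decoupled form in the remaining ones. By the Cauchy--Schwarz inequality its coefficients have norm at most $\|V\|$.

Two classical inequalities will be needed. \textbf{Bernstein's inequality} (see \cite[Chapter~5]{BE}) says that a real polynomial $q$ of one variable and degree at most $d$ satisfies
\begin{equation}\label{bernstein}
|q'(0)|\le d\max_{-1\le\tau\le1}|q(\tau)|.
\end{equation}
\textbf{Hoeffding's lemma} \cite{Ho}, applied conditionally, shows that if $z_1,\dots,z_k$ take values in $\{-1,1\}$ and are adapted to a filtration $(\mathcal F_l)_{l\ge0}$, then
\begin{equation}\label{hoeffding}
\E\exp\Big(\mu\sum_{l=1}^k\big(z_l-\E[z_l|\mathcal F_{l-1}]\big)\Big)\le e^{\mu^2k/2}\quad\text{for every }\mu\in\R .
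\end{equation}

The next result is due to Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ}, who sharpened an estimate of Kahn, Linial and Samorodnitsky \cite{KLS}. We include a short proof along the lines of \cite{Sh}. As usual, $T_k$ is the Chebyshev polynomial given by $T_k(\cos\alpha)=\cos k\alpha$.

\begin{proposition}\label{and}
For all positive integers $R$ and $\lambda$ there is a real polynomial $q$ of degree at most $8\sqrt{R\lambda}$ such that $q(0)=1$ and $|q(j)|\le e^{-\lambda}$ for every $j\in[R]$.
\end{proposition}
\begin{proof}
If $\lambda\ge R$, take $q(t)=\prod_{j=1}^R(1-t/j)$. Assume then that $\lambda<R$. For $j\in[\lambda]$ let
\[
k_j=\big\lceil\sqrt{R/j}\,\big\rceil,\qquad c_j=\frac{1-\cos(\pi/(2k_j))}{j}\le\frac{\pi^2}{8jk_j^2}\le\frac2R .
\]
The polynomial $q_j(t)=T_{k_j}(1-c_jt)$ satisfies $q_j(0)=1$, $q_j(j)=0$ and $|q_j|\le1$ on $[0,R]$. Moreover, $\sum_jk_j\le3\sqrt{R\lambda}$. Now let $k=\lceil4\sqrt{R\lambda}\,\rceil$ and
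\[
q_0(t)=\frac{T_k(1+(\lambda-t)/R)}{T_k(1+\lambda/R)} .
\]
For $0\le\delta\le1$ we have $T_k(1+\delta)\ge\frac12(1+\sqrt\delta)^k\ge\frac12e^{k\sqrt\delta/2}$. So the denominator is at least $\frac12e^{2\lambda}\ge e^\lambda$, and $|q_0|\le e^{-\lambda}$ on $[\lambda,R]$. The product $q=q_0q_1\cdots q_\lambda$ has the required properties.
\end{proof}

\begin{remark}
The degree in Proposition~\ref{and} grows only like the square root of the logarithm of the inverse error. This is what allows us to be generous with constants. Below we expand a bounded function into exponentially large terms and approximate each of them separately, ignoring all cancellation.
\end{remark}

\section{Superlinear influence}\label{secmain}

The bound $d^2$ of \cite{FHKL} comes from the pointwise inequality $\sum_i|\partial_if(x)|\le d^2\|f\|_\infty$. As observed there, the latter is asymptotically attained by $T_d((x_1+\dots+x_n)/n)$ at $x=(1,\dots,1)$. At a typical point, though, this polynomial is evaluated near the middle of $[-1,1]$, where Bernstein's inequality takes over. Our main result shows that in general averaging does not bring the bound down to $O(d)$.

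\begin{theorem}\label{main}
There is a constant $c>0$ such that for every integer $d\ge2$ there are $n$ and a function $f:Q_n\to[-1,1]$ of degree at most $d$ with
\[
\Inf^{(1)}f\ge c\,\frac{d^{5/4}}{(\log d)^{3/2}} .
\]
\end{theorem}

We first describe a bounded function with large influence, with no regard for its degree. Fix a large integer $N$ and set
\begin{equation}\label{param}
L=N^2,\qquad s=\lceil2N\log N\rceil,\qquad m=2s,\qquad J=\lceil4m\log L\rceil,\qquad\theta=\frac1e\sqrt{\frac JL}.
\end{equation}
Then $m\simeq N\log N$, $J\simeq N\log^2N$ and $\theta\simeq N^{-1/2}\log N$. We assume throughout that $N\ge5$ and $J\le L$, so that $\theta\le1/e$.

For $l\in[L]$ let $\Omega_l=[N]^{l-1}$ and $n_l=|\Omega_l|=N^{l-1}$; in particular $\Omega_1$ has a single element. A \textbf{node of depth $l$} is an element $\nu=(\nu_1,\dots,\nu_l)$ of $\Omega_1\times\dots\times\Omega_l$. We write $\nu|k=(\nu_1,\dots,\nu_k)$, with $\nu|0$ the empty sequence. To each node $\nu$ we attach its own block of $N-1$ variables $x_{\nu,1},\dots,x_{\nu,N-1}$, and we put $x_{\nu,N}=1$. Let $n$ be the total number of variables. If $\nu$ has depth $l$ and last entry $\nu_l=(a_1,\dots,a_{l-1})$, define the monomials
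\begin{equation}\label{defz}
v_\nu=\prod_{a=1}^{N-1}x_{\nu,a}\qquad\text{and}\qquad z_\nu=v_\nu\prod_{k=1}^{l-1}x_{\nu|k,\,a_k}.
\end{equation}
Thus $z_\nu$ contains its own block entirely, and one entry from the block of each ancestor.

A \textbf{path} is a node $\omega=(\omega_1,\dots,\omega_L)$ of depth $L$, and $\E_\omega$ denotes the uniform average over paths. Given a path, consider the functions on $Q_n$
\begin{equation}\label{deft}
t_l=\frac1{n_l}\sum_{a\in\Omega_l}z_{(\omega_1,\dots,\omega_{l-1},a)},\qquad l\in[L].
\end{equation}
Each $t_l$ takes values in $[-1,1]$ and is a decoupled form in the first $l-1$ blocks of the path. Indeed,
\begin{equation}\label{tensor}
t_l=\langle V_l,u_1\otimes\dots\otimes u_{l-1}\rangle,
\end{equation}
where
\[
u_k=\frac1{\sqrt N}\big(x_{\omega|k,\,a}\big)_{a\in[N]}\qquad\text{and}\qquad V_l=\frac1{\sqrt{n_l}}\big(v_{(\omega_1,\dots,\omega_{l-1},a)}\big)_{a\in\Omega_l}.
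\]
At every $x\in Q_n$ both $u_k$ and $V_l$ are real unit vectors, and as functions of $x$ they have degree $1$ and $N-1$ respectively. The dependence of $t_l$, $u_k$ and $V_l$ on $\omega$ is left implicit. Finally, define $F:Q_n\to[-1,1]$ by
\begin{equation}\label{defF}
F=\E_\omega\sin\big(\theta(t_1+\dots+t_L)\big).
\end{equation}

Truncating the Taylor series of the sine after about $\theta L$ terms approximates $F$ by a polynomial whose degree can only be bounded by about $\theta L^2$, which is far too large for us. Theorem~\ref{main} rests on the fact that essentially the degree of a single $t_l$ is enough.

\begin{theorem}\label{approx}
There is a constant $C_0\ge1$ such that, for all sufficiently large $N$, the function $F$ satisfies
\[
\dist_{d_N}(F)\le2^{-N},\qquad\text{where } d_N=\lceil C_0N^2\log^2N\rceil .
\]
\end{theorem}

We postpone its proof and deduce the main result.

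\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be large and choose a real $f$ with $\deg f\le d_N$ and $\|f-F\|_\infty\le2^{-N}$.

By \eqref{defz}, the variable $x_{\nu,1}$ occurs in $z_\nu$ and otherwise only in monomials of larger depth. This has two consequences. First, a nonempty product of distinct $z_\nu$ is a nonconstant monomial, as one sees by looking at a node of maximal depth. Hence the $z_\nu(\varepsilon)$ are independent Rademacher variables. Second, a product of $j$ distinct $z_\nu$ of the same depth has degree at least $j$.

Fix $l\in[L]$ and let $\mathcal N_l$ be the set of nodes of depth $l$. For $\tau\in[-1,1]$ the Riesz product
\[
\rho_\tau=\prod_{\nu\in\mathcal N_l}(1+\tau z_\nu)
\]
is a probability density on $Q_n$. For $h:Q_n\to\R$ write $\Phi_h(\tau)=\E[h(\varepsilon)\rho_\tau(\varepsilon)]$. Then $|\Phi_f-\Phi_F|\le2^{-N}$ on $[-1,1]$. By the second consequence above, $\Phi_f$ is a polynomial of degree at most $d_N$, and
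\[
\Phi_f'(0)=\sum_{\nu\in\mathcal N_l}\E[f(\varepsilon)z_\nu(\varepsilon)].
\]

We can compute $\Phi_F$ exactly. Under the density $\rho_\tau$ the $z_\nu$ are still independent, with mean $\tau$ if $\nu\in\mathcal N_l$ and mean $0$ otherwise. So \eqref{deft} and \eqref{defF} give
\[
\Phi_F(\tau)=\im\Big[\Big(\cos\frac\theta{n_l}+\ii\tau\sin\frac\theta{n_l}\Big)^{n_l}\Big]\prod_{k\ne l}\Big(\cos\frac\theta{n_k}\Big)^{n_k}.
\]
Since $\sum_k1/n_k\le2$, it follows that
\[
\Phi_F'(0)=n_l\tan\frac\theta{n_l}\,\prod_{k=1}^L\Big(\cos\frac\theta{n_k}\Big)^{n_k}\ge\theta\Big(1-\sum_{k=1}^L\frac{\theta^2}{2n_k}\Big)\ge\frac34\theta .
\]
The coefficient of $\tau^j$ in $\Phi_F$ has modulus at most $\binom{n_l}j(\theta/n_l)^j\le\theta^j$. Therefore, discarding the terms of degree larger than $d_N$ changes $\Phi_F$ by at most $2^{-N}$ on $[-1,1]$, and does not change $\Phi_F'(0)$. Applying \eqref{bernstein} to the difference between $\Phi_f$ and this truncation, we get
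\[
|\Phi_f'(0)-\Phi_F'(0)|\le2d_N2^{-N}\le\frac\theta4
\]
as soon as $N$ exceeds an absolute constant. Hence $\Phi_f'(0)\ge\theta/2$.

Each of the $N-1$ variables attached to $\nu$ occurs in $z_\nu$, and different nodes have disjoint blocks. Summing over $l$ and using \eqref{coef} we obtain
\begin{equation}\label{lower}
\Inf^{(1)}f\ge(N-1)\sum_{l=1}^L\sum_{\nu\in\mathcal N_l}\big|\E[f(\varepsilon)z_\nu(\varepsilon)]\big|\ge\frac{(N-1)L\theta}2\ge cN^{5/2}\log N .
\end{equation}
Given a large $d$, let $N$ be the largest integer with $d_N\le d$. Then $N\simeq\sqrt d/\log d$, and $f/2$ is the function we wanted. The finitely many remaining values of $d$ are covered by $f(x)=x_1$, after decreasing $c$.
\end{proof}

The rest of this section is devoted to Theorem~\ref{approx}. We begin with the products of the forms $t_l$, which appear when \eqref{defF} is expanded.

\subsection{Products of decoupled forms}

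An elementary tensor $U=u_1\otimes\dots\otimes u_R$ with factors of degree one may have degree $R$. The projection $UU^{\mathsf T}$ is much cheaper to approximate, since it is a product of commuting projections. The argument is the one in \cite[Section~3.1]{AAG}.

\begin{lemma}\label{project}
Let $u_1,\dots,u_R:Q_n\to\R^N$ be functions of degree at most $1$, not necessarily distinct, whose values are unit vectors, and let $U=u_1\otimes\dots\otimes u_R$. For every positive integer $\lambda$ there is a matrix-valued function $\Pi$ on $Q_n$ of degree at most $16\sqrt{R\lambda}$ such that
\[
\|\Pi(x)-U(x)U(x)^{\mathsf T}\|\le e^{-\lambda}\quad\text{for every }x\in Q_n .
\]
\end{lemma}
\begin{proof}
The case $R=0$ is trivial. Otherwise, let $H_j(x)$ act as $I-u_j(x)u_j(x)^{\mathsf T}$ on the $j$-th tensor factor and as the identity on the others. For fixed $x$ these are commuting orthogonal projections. So $H(x)=\sum_jH_j(x)$ is real symmetric, its eigenvalues lie in $\{0,1,\dots,R\}$, and its kernel is spanned by the unit vector $U(x)$. Since $\deg H\le2$, we can take $\Pi=q(H)$ with $q$ as in Proposition~\ref{and}.
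\end{proof}

The second lemma says that if every block is repeated often enough in an elementary tensor, then multiplication by any function of the blocks is implemented by a single matrix of controlled norm. The vectors $u_k$ in \eqref{tensor} take values in
\[
W=\{N^{-1/2}y:\ y\in\{-1,1\}^N,\ y_N=1\}.
\]
With $s$ as in \eqref{param} and $w=(w_1,\dots,w_k)\in W^k$, put
\[
\Psi(w)=(w_1\otimes\dots\otimes w_k)^{\otimes s}.
\]

\begin{lemma}\label{absorb}
Let $0\le k\le L$. There is a linear map that assigns to each $g:W^k\to\C$ a matrix $G_g$ such that
\[
G_g\Psi(w)=g(w)\Psi(w)\ \text{ for every }w\in W^k,\qquad\text{and}\qquad\|G_g\|\le2\max_{W^k}|g| .
\]
\end{lemma}
\begin{proof}
We first treat one block. Let $\Gamma=(\langle w,w'\rangle^s)_{w,w'\in W}$ and fix $w\in W$. For $w'\ne w$, let $A\subseteq[N]$ be the smaller of the two sets of coordinates where $w$ and $w'$ agree and disagree (either one in case of a tie). It is nonempty, because the last coordinates agree and some other coordinate does not. Together with $w$, the set $A$ determines $w'$ up to sign, and hence it determines $w'$. Also,
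\[
|\langle w,w'\rangle|^s=\Big(1-\frac{2|A|}N\Big)^s\le e^{-2s|A|/N}\le N^{-4|A|}.
\]
So in each row of $\Gamma$ the moduli of the off-diagonal entries add up to at most
\[
(1+N^{-4})^N-1\le\eta,\qquad\text{where }\eta=2N^{-3}.
\]
Since $\Gamma$ is symmetric with ones on the diagonal, its eigenvalues lie in $[1-\eta,1+\eta]$.

Now let $M$ be the real matrix whose columns are the vectors $\Psi(w)$, $w\in W^k$. Then $M^{\mathsf T}M=\Gamma^{\otimes k}$, so the singular values of $M$ lie between $(1-\eta)^{k/2}$ and $(1+\eta)^{k/2}$. Define
\[
G_g=M\,\diag(g)\,(M^{\mathsf T}M)^{-1}M^{\mathsf T}.
\]
This depends linearly on $g$, and $G_gM=M\diag(g)$ is the required identity. Finally, as $k\le N^2$ and $N\ge5$,
\[
\|G_g\|\le\Big(\frac{1+\eta}{1-\eta}\Big)^{k/2}\max|g|\le e^{3\eta k/2}\max|g|\le e^{3/N}\max|g|\le2\max|g| .\qedhere
\]
\end{proof}

Combining both lemmas gives the estimate on which the whole construction depends. Notice that in part \ref{withg} nothing is assumed about the way $g$ depends on its first argument.

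\begin{proposition}\label{products}
Fix a path $\omega$ and a positive integer $\lambda$, and let
\[
D_0=mN+L+16\sqrt{sL\lambda}.
\]
Let $0\le j\le m$ and $1\le l_1\le\dots\le l_j\le L$.
\begin{enumerate}[(a)]
\item\label{plain} We have $\dist_{D_0}(t_{l_1}\cdots t_{l_j})\le e^{-\lambda}$.
\item\label{withg} Suppose that $j=m$ and put $k=l_1-1$. Let $g:W^k\times Q_n\to\C$ satisfy $|g|\le\beta$, and assume that $g(w,\cdot)$ has degree at most $D$ for every $w\in W^k$. Then the function $h(x)=g\big((u_1(x),\dots,u_k(x)),x\big)$ satisfies
\[
\dist_{D+D_0}(h\,t_{l_1}\cdots t_{l_m})\le2\beta e^{-\lambda}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
There is nothing to prove for $j=0$. Suppose that $j\ge2$ is even, and group the factors in consecutive pairs. For $1\le b\le j/2$ write $l=l_{2b-1}$ and $l'=l_{2b}$, and let
\[
U_b=u_1\otimes\dots\otimes u_{l-1},\qquad X_b=V_l .
\]
Let $Y_b$ be obtained from $V_{l'}$ by contracting its last $l'-l$ indices with $u_l,\dots,u_{l'-1}$. By \eqref{tensor},
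\[
t_l=\langle X_b,U_b\rangle\qquad\text{and}\qquad t_{l'}=\langle Y_b,U_b\rangle .
\]
Both $X_b$ and $Y_b$ have norm at most $1$ at every point, and $\deg X_b+\deg Y_b\le2N+l'-l$. Let $X$, $Y$ and $U$ be the tensor products over $b$ of the $X_b$, the $Y_b$ and the $U_b$. Then
\begin{equation}\label{sandwich}
t_{l_1}\cdots t_{l_j}=\langle X,UU^{\mathsf T}Y\rangle,\qquad\|X\|\le1,\quad\|Y\|\le1 .
\end{equation}
Because the indices are ordered, the gaps $l_{2b}-l_{2b-1}$ add up to at most $L-l_1$. Therefore
\begin{equation}\label{degXY}
\deg X+\deg Y\le jN+L-l_1 .
\end{equation}
The tensor $U$ has at most $sL$ factors. Take $\Pi$ as in Lemma~\ref{project}. The function $\langle X,\Pi Y\rangle$ has degree at most $D_0$, and differs from \eqref{sandwich} by at most $e^{-\lambda}$ at every point. This proves \ref{plain} for even $j$.

If $j$ is odd, we approximate $t_{l_2}\cdots t_{l_j}$ in this way and multiply by $t_{l_1}$, which is bounded by $1$ and has degree at most $N+l_1$. By \eqref{degXY} for the remaining factors and $l_1\le l_2$, the degree is again at most $D_0$. (For $j=1$ no approximation is needed.)

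For \ref{withg} there are exactly $s$ pairs, and every $U_b$ begins with $u_1\otimes\dots\otimes u_k$. We apply one and the same permutation of the tensor factors to $X$, $Y$ and $U$, which does not affect \eqref{sandwich}, so as to have
\[
U=\Psi(u_1,\dots,u_k)\otimes U' .
\]
Let $\Pi$ correspond to this $U$, and use Lemma~\ref{absorb} to define $G(x)=G_{g(\cdot,x)}\otimes I$. The function $x\mapsto g(\cdot,x)\in\C^{W^k}$ has degree at most $D$, so by linearity $\deg G\le D$. Moreover, $\|G(x)\|\le2\beta$ and $G(x)U(x)=h(x)U(x)$ for every $x$. Hence
\[
h\,t_{l_1}\cdots t_{l_m}=\langle X,G\,UU^{\mathsf T}Y\rangle .
\]
This differs by at most $2\beta e^{-\lambda}$ from $\langle X,G\,\Pi Y\rangle$, whose degree is at most $D+D_0$.
\end{proof}

\subsection{Averaging over the blocks}

Up to now the path has been fixed. Its randomness enters through the identity
\begin{equation}\label{compensator}
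t_l=\E_\omega\big[z_{\omega|l}\,\big|\,\omega_1,\dots,\omega_{l-1}\big],
\end{equation}
which holds for every fixed $x$ and is just a restatement of \eqref{deft}. It implies that, for most paths, $\sum_lt_l$ is close to $\sum_lz_{\omega|l}$. The latter sum depends only on the blocks of the path, and Proposition~\ref{products}\,\ref{withg} lets us use functions of these blocks at no cost in the degree.

\begin{proof}[Proof of Theorem~\ref{approx}]
For a real number $r\in(0,L]$ put $t(r)=t_{\lceil r\rceil}$ and $S(r)=\int_0^rt(r')\,dr'$. Then $F=\im\E_\omega e^{\ii\theta S(L)}$ and
\[
e^{\ii\theta S(r)}=1+\ii\theta\int_0^rt(r')e^{\ii\theta S(r')}\,dr' .
\]
Let $\Delta_j=\{0<r_1<\dots<r_j<L\}$, a simplex of volume $L^j/j!$. Iterating the last identity $m$ times yields
\begin{multline}\label{expansion}
e^{\ii\theta S(L)}=1+\sum_{j=1}^{m-1}(\ii\theta)^j\int_{\Delta_j}t(r_1)\cdots t(r_j)\,dr_1\cdots dr_j\\
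+(\ii\theta)^m\int_{\Delta_m}e^{\ii\theta S(r_1)}\,t(r_1)\cdots t(r_m)\,dr_1\cdots dr_m .
\end{multline}
Observe that the exponential in the remainder is evaluated at the \emph{smallest} of the $r_j$.

We first replace this exponential by a function to which Proposition~\ref{products} applies. Given $r\in(0,L)$, let $k=\lceil r\rceil-1$ and define
\[
Z_k=\sum_{l=1}^kz_{\omega|l},\qquad\xi_r=S(r)-Z_k,\qquad h_r=e^{\ii\theta Z_k}\sum_{j=0}^{J-1}\frac{(\ii\theta\xi_r)^j}{j!}.
\]
Put $\mu=e\theta=\sqrt{J/L}\le1$. Since $\xi_r$ is real, Taylor's formula gives
\[
|e^{\ii\theta S(r)}-h_r|\le\frac{|\theta\xi_r|^J}{J!}=e^{-J}\frac{|\mu\xi_r|^J}{J!}\le e^{-J}e^{\mu|\xi_r|}.
\]
Now fix $x$ and write
\[
\xi_r=\sum_{l=1}^k(t_l-z_{\omega|l})+(r-k)t_{k+1}.
\]
The last term has modulus at most $1$. So \eqref{compensator} and \eqref{hoeffding}, used with $\pm\mu$, show that
\[
\E_\omega e^{\mu|\xi_r|}\le2e^{\mu+\mu^2L/2}\le6e^{J/2}.
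\]
By the choice of $J$ we conclude that, for every $x$ and every $r$,
\[
\E_\omega|e^{\ii\theta S(r)}-h_r|\le6e^{-J/2}\le6L^{-2m}.
\]
Let $P_\omega$ be the right-hand side of \eqref{expansion} with $h_{r_1}$ in place of $e^{\ii\theta S(r_1)}$. As $|t(r)|\le1$, $\theta\le1$ and $\Delta_m$ has volume at most $L^m$, we get
\begin{equation}\label{error1}
\big\|\E_\omega e^{\ii\theta S(L)}-\E_\omega P_\omega\big\|_\infty\le6L^{-m}.
\end{equation}

Next we fix $\omega$ and check that $h_r$ has the form required in Proposition~\ref{products}\,\ref{withg}, still with $k=\lceil r\rceil-1$. By \eqref{defz}, the sum $Z_k$ involves only the blocks attached to $\omega|1,\dots,\omega|k$. Thus $Z_k=Z(u_1,\dots,u_k)$ for some function $Z:W^k\to[-L,L]$. For $w\in W^k$ and $x\in Q_n$ let
\[
\sigma(w,x)=\sum_{l=1}^k\langle V_l(x),w_1\otimes\dots\otimes w_{l-1}\rangle+(r-k)\langle V_{k+1}(x),w_1\otimes\dots\otimes w_k\rangle
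\]
and
\[
g(w,x)=e^{\ii\theta Z(w)}\sum_{j=0}^{J-1}\frac{\big(\ii\theta(\sigma(w,x)-Z(w))\big)^j}{j!}.
\]
By \eqref{tensor}, substituting $w=(u_1(x),\dots,u_k(x))$ turns $\sigma$ into $S(r)$ and $g$ into $h_r$. For fixed $w$ the function $\sigma(w,\cdot)$ has degree at most $N$, so $g(w,\cdot)$ has degree at most $JN$. Also $|\sigma|\le L$ for all $w$ and $x$, whence $\theta|\sigma-Z|\le L$ and
\[
|g|\le\sum_{j=0}^{J-1}\frac{L^j}{j!}\le eL^{J-1}\le L^J .
\]

We now apply Proposition~\ref{products} with $\lambda=\lceil(J+2m)\log L\rceil$, $\beta=L^J$ and $D=JN$. Let
\[
d=(J+m)N+L+16\sqrt{sL\lambda}.
\]
Each integrand in the definition of $P_\omega$ is within $2L^Je^{-\lambda}\le2L^{-2m}$ of a function of degree at most $d$. Here we use part \ref{plain} for $j<m$ and part \ref{withg} for the remainder. Since $\dist_d$ is a seminorm,
\begin{equation}\label{error2}
\dist_d(\E_\omega P_\omega)\le\E_\omega\dist_d(P_\omega)\le2L^{-2m}\sum_{j=1}^m\frac{L^j}{j!}\le6L^{-m}.
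\end{equation}
Joining \eqref{error1} and \eqref{error2} and taking imaginary parts gives $\dist_d(F)\le12L^{-m}\le2^{-N}$.

It remains to estimate $d$. From \eqref{param} we have $(J+m)N\simeq N^2\log^2N$ and $\lambda\simeq N\log^3N$, so that $sL\lambda\simeq N^4\log^4N$. Therefore $d\le C_0N^2\log^2N$ for an absolute constant $C_0$, as claimed.
\end{proof}

\section{Linear bounds away from the endpoint}\label{secweak}

In \eqref{lower} each depth of the tree contributes only about $N\theta$, which is much less than the degree. The influence is large because there are many depths, and the corresponding coefficients live at very different scales. We now show that this is unavoidable: derivatives of a given order of magnitude never contribute more than $O(d)$. For functions with values $\pm1$ this reduces to \eqref{parseval}. The general statement was suggested to us by the bound on spectral sensitivity in terms of approximate degree in \cite{ABKRT}, although the proof does not use it.

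\begin{theorem}\label{weak}
Let $f:Q_n\to[-1,1]$ have degree at most $d$. For every $0<\delta\le1$ we have
\[
\sum_{i=1}^n\pp\big(|\partial_if(\varepsilon)|\ge\delta\big)\le\frac{48\,d}\delta .
\]
\end{theorem}
\begin{proof}
Write $f/2=\cos\varphi$ with $\varphi:Q_n\to[\pi/3,2\pi/3]$. The function $h_k=\cos k\varphi=T_k(f/2)$ is bounded by $1$ and has degree at most $kd$. By \eqref{parseval}, $\Inf^{(2)}h_k\le kd$.

Let $K=\lceil10/\delta\rceil$. Suppose that $|\partial_if(x)|\ge\delta$, and put $\alpha=\varphi(x)$ and $\alpha'=\varphi(x^{(i)})$. Then
\[
\delta\le|\cos\alpha-\cos\alpha'|\le2\Big|\sin\frac{\alpha-\alpha'}2\Big| ,
\]
while $\sin\alpha$, $\sin\alpha'$ and $\sin\frac{\alpha+\alpha'}2$ are at least $\sqrt3/2$. We sum the identity
\[
(\cos k\alpha-\cos k\alpha')^2=1+\frac{\cos2k\alpha+\cos2k\alpha'}2-\cos k(\alpha+\alpha')-\cos k(\alpha-\alpha')
\]
over $k\in[K]$ and use that $|\sum_{k=1}^K\cos k\gamma|\le1/|\sin(\gamma/2)|$. This gives
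\[
4\sum_{k=1}^K|\partial_ih_k(x)|^2\ge K-\frac4{\sqrt3}-\frac2\delta\ge K-\frac5\delta\ge\frac K2 .
\]
Summing over $i$ and averaging over $x$, we obtain
\[
\frac K8\sum_{i=1}^n\pp\big(|\partial_if(\varepsilon)|\ge\delta\big)\le\sum_{k=1}^K\Inf^{(2)}h_k\le\frac{K(K+1)}2\,d .
\]
Since $K+1\le12/\delta$, the result follows.
\end{proof}

Integrating this estimate settles the order of growth for every exponent $p>1$, and it leaves only a logarithm of the dimension at $p=1$.

\begin{corollary}\label{corp}
Let $f:Q_n\to[-1,1]$ have degree at most $d$, where $1\le d\le n$.
\begin{enumerate}[(a)]
\item\label{pbig} For every $1<p<\infty$ we have $\Inf^{(p)}f\le\dfrac{48\,p}{p-1}\,d$.
\item\label{pone} We have $\Inf^{(1)}f\le48\,d\log(en/d)$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $|\partial_if|\le1$, Theorem~\ref{weak} shows that for $p\ge1$
\[
\Inf^{(p)}f\le\int_0^1p\,\delta^{p-1}\min\Big\{n,\frac{48\,d}\delta\Big\}\,d\delta .
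\]
For \ref{pbig} use the second term of the minimum throughout. For \ref{pone} use the first one on $(0,d/n)$ and the second one on $(d/n,1)$, which gives $d+48\,d\log(n/d)$.
\end{proof}

Monomials show that the order $d$ in \ref{pbig} cannot be improved, and Theorem~\ref{main} shows that the constant cannot stay bounded as $p\to1$. Part \ref{pone} explains the size of our examples. Any function as in Theorem~\ref{main} must have $\log n\ge c\,d^{1/4}/(\log d)^{3/2}$ for large $d$, and the tree of Section~\ref{secmain} has $\log n\le CL^2\log N\le Cd^2$.

We close with a comment on the gap that remains at $p=1$.

\begin{remark}
The estimate \eqref{lower} uses a single Walsh coefficient for each variable. So it is really a lower bound for
\[
\Lambda(f)=\sum_{i=1}^n\max_{A\ni i}|\widehat f(A)|\le\Inf^{(1)}f .
\]
For this smaller quantity the exponent cannot exceed $3/2$. Indeed, let $f:Q_n\to[-1,1]$ have degree at most $d$, with $d\ge2$. Its multilinear extension is bounded by $1$ on $[-1,1]^n$. By Sarantopoulos' version of Bernstein's inequality \cite{Sa} (see also \cite[Section~3.1]{FHKL}),
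\[
\sum_{i=1}^n\Big|\frac{\partial f}{\partial x_i}(rx)\Big|\le\frac d{\sqrt{1-r^2}}\qquad\text{for }x\in Q_n\text{ and }0\le r<1 .
\]
If $i\in A$, then $\E\big|\frac{\partial f}{\partial x_i}(r\varepsilon)\big|\ge r^{d-1}|\widehat f(A)|$. Choosing $r^2=1-1/d$ we get $\Lambda(f)\le\sqrt e\,d^{3/2}$. Thus the optimal exponent lies in $[5/4,3/2]$ for $\Lambda$ and in $[5/4,2]$ for $\Inf^{(1)}$. We do not know either value. Our examples are not homogeneous, so they also leave open whether the logarithm can be removed from the bound $O(d\log d)$ of \cite{FHKL} for homogeneous functions.
\end{remark}

\end{document}
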